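\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{A SHORT PROOF THAT MIXED MOMENTS DETERMINE\\ THE JOINT DISTRIBUTION OF RANDOM GROUPS}}
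\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending theorems of Wood and Sawin, Lee showed that convergence of the mixed moments of a tuple of random groups implies convergence of its joint distribution, provided that the moments do not grow too fast. We give a short, self-contained proof in both the abelian and the non-abelian case. It uses a one-variable polynomial inequality and an elementary identity for counting surjections. In the abelian case it also gives the optimal growth condition. We then give short proofs of Lee's applications to cokernels of random $p$-adic matrices and to random profinite groups.
\end{abstract}

\section{Introduction}

A real random variable whose moments grow slowly enough is determined by them, and convergence of moments then forces convergence in distribution. For a random group $X$, the part of the moments is played by the averages $\EE(\#\Sur(X,G))$, where $\Sur(X,G)$ is the set of surjections onto a finite group $G$. The corresponding theorems were proved by Heath-Brown \cite{HB94} and Fouvry and Kl\"uners \cite{FK06} for vector spaces, by Wood \cite{Woo17} for finite abelian groups, and by Sawin \cite{Saw20} for non-abelian groups. The central result of Lee \cite{Lee22} extends the last two to tuples of dependent groups. Our purpose is to give a simpler proof of its two forms, Theorems \ref{thmA} and \ref{thmC} below.

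Fix $r\ge1$. All operations on $r$-tuples of groups are taken coordinatewise. In particular $\Sur(X,G)=\prod_s\Sur(X_s,G_s)$, and the numbers $\EE(\#\Sur(X,G))$ are the \emph{mixed moments} of a random tuple $X$. For a finite abelian group $K$, put
$$
r_p(K)=\dim_{\F_p}K/pK,\qquad m(K)=\prod_p\prod_{i\ge0}p^{r_p(p^iK)^2/2}.
$$
For a tuple $G$, put $|G|=\prod_s|G_s|$ and $m(G)=\prod_s m(G_s)$.

\begin{theorem}\label{thmA}
(\cite[Theorem 1.3]{Lee22}) Let $\calA$ be the set of finite abelian groups whose orders involve only primes in a given finite set $P$. Let $Y,X_1,X_2,\ldots$ be random elements of $\calA^r$ with
$$
\lim_{n\to\infty}\EE(\#\Sur(X_n,G))=\EE(\#\Sur(Y,G))=O(m(G))\qquad(G\in\calA^r).
$$
Then $\PP(X_n\cong H)\to\PP(Y\cong H)$ for all $H\in\calA^r$.
\end{theorem}

A similar theorem was found independently by Nguyen and Van Peski \cite[Theorem 9.1]{NVP24}. Lee's proof adapts that of \cite{Woo17}. It needs entire functions of several variables with prescribed zeros, an estimate for a sum over all subgroups, and a compactness argument. Sawin and Wood \cite{SW22b} treat a large class of categories, and also the existence problem, by M\"obius inversion on modular lattices. Van Peski \cite{VP24} rederives their abelian inversion formula, though not the convergence statement, from Macdonald polynomials. He notes that only the rank is unbounded in that formula.

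Our proof uses none of these tools. The moments at the groups $G\oplus(\Z/p\Z)^k$ determine the part of the $G$-moment that comes from groups of the same $p$-rank as $G$. Only finitely many groups have given ranks and bounded exponent, so what remains is a finite triangular system.

Lee applies Theorem \ref{thmA} to random matrices. A random matrix over $\Z_p$ is \emph{$\alpha$-balanced} if its entries are independent and none lies in a given class modulo $p$ with probability above $1-\alpha$. Write $c_k(p)=\prod_{i=1}^k(1-p^{-i})$ for $0\le k\le\infty$.

\begin{theorem}\label{thmB}
(\cite[Theorems 1.5, 1.6 and 1.8]{Lee22}) Let $u\ge0$ and let $A_n\in\Mat_{n\times(n+u)}(\Z_p)$ be $\alpha_n$-balanced, where $n\alpha_n/\log n\to\infty$. Let the $H_j$ be finite abelian $p$-groups.
\begin{enumerate}
\item If $u=0$ and the integers $t_1,\ldots,t_r$ are distinct modulo $p$, then
$$
\PP(\cok(A_n+t_jI_n)\cong H_j\text{ for all }j)\to\prod_{j=1}^r\frac{c_\infty(p)}{|\Aut(H_j)|}.
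$$
\item If $B_n\in\Mat_{n\times(n+u)}(\Z_p)$ are given matrices whose ranks modulo $p$ tend to infinity, then
$$
\PP(\cok(A_n)\cong H_1,\ \cok(A_n+B_n)\cong H_2)\to\prod_{j=1}^2\frac{c_\infty(p)/c_u(p)}{|H_j|^u|\Aut(H_j)|}.
$$
\item If $u=0$ and $r_p(H_1)=r_p(H_2)=d$, then
$$
\PP(\cok(A_n)\cong H_1,\ \cok(A_n+pI_n)\cong H_2)\to\frac{p^{d^2}c_\infty(p)c_d(p)^2}{|\Aut(H_1)||\Aut(H_2)|}.
$$
If the two ranks differ, this probability is $0$.
\end{enumerate}
\end{theorem}

For a single cokernel this is due to Friedman and Washington \cite{FW89} in the uniform case, and to Wood \cite{Woo19} and Nguyen and Wood \cite{NW22} in general. Jung, Lee and Yu \cite{JLY26} have since found the sharp range of $\alpha_n$ for one cokernel, which we do not pursue. The proof in \cite{Lee22} relies on a variant of the moment estimate of \cite{NW22}. We prove the required estimate directly in Lemma \ref{lemF}.

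We turn to non-abelian groups. Fix a finite group $\Gamma$. A \emph{$\Gamma$-group} is a profinite group on which $\Gamma$ acts continuously, and $\Sur_\Gamma$ denotes continuous equivariant surjections. For a finite set $\CC$ of finite $\Gamma$-groups, the groups of \emph{level $\CC$} are the $\Gamma$-quotients of $\Gamma$-subgroups of finite products of members of $\CC$. We write $X^\CC$ for the inverse limit of the level-$\CC$ quotients of $X$.

Let $\GG_\Gamma$ be the set of isomorphism classes of $\Gamma$-groups of order prime to $|\Gamma|$ that have only finitely many surjections onto each finite group. The sets $\{X\mid X^\CC\cong H\}$, with $H$ and the members of $\CC$ finite of order prime to $|\Gamma|$, form a basis of its topology.

\begin{theorem}\label{thmC}
(\cite[Theorem 1.10]{Lee22}) Let $Y,X_1,X_2,\ldots$ be random elements of $\GG_\Gamma^r$. Suppose that
$$
\lim_{n\to\infty}\EE(\#\Sur_\Gamma(X_n,G))=\EE(\#\Sur_\Gamma(Y,G))=O(|G|^{O(1)})
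$$
for all $r$-tuples $G$ of finite $\Gamma$-groups. Then $X_n$ converges weakly in distribution to $Y$.
\end{theorem}

Lee's proof extends that of Sawin \cite{Saw20}, which is the closest earlier work to ours. We keep Sawin's plan: choose a surjection $X\to H$, and exclude one at a time the ways in which it can fail to be injective. (For the reduction to kernels he credits \cite{LWZ19}.) To carry out the plan, Sawin passes to the kernel as a group with an outer action and decomposes its semisimple quotient. He then counts surjections separately for abelian and non-abelian simple factors, and returns to the original moments by counting group extensions. We never pass to the kernel. All four steps are replaced by the single identity of Lemma \ref{lemG}, which expresses the quantities we need as ordinary moments at fiber products.

The last application concerns the free profinite group $F_n$ on $n$ generators. Let $x_1,\ldots,x_{n+u}$ be independent Haar random elements of $F_n$, and let $\langle\cdot\rangle$ denote the closed normal closure. Liu and Wood \cite[Theorem 1.1]{LW20} proved that the law of $F_n/\langle x_1,\ldots,x_{n+u}\rangle$ converges weakly to a probability measure $\mu_u$ on $\GG_{\{1\}}$.

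\begin{theorem}\label{thmD}
(\cite[Theorem 1.11]{Lee22}) Let $u\ge0$ and $b_{n,1},\ldots,b_{n,n+u}\in F_n$. Suppose that $\langle b_{n,1},\ldots,b_{n,n+u}\rangle$ contains $d_n$ members of a basis\footnote{The statement in \cite{Lee22} says ``generating set''. As its proof shows, a basis is meant.} of $F_n$, where $d_n\to\infty$. Then the law of
$$
\bigl(F_n/\langle x_1,\ldots,x_{n+u}\rangle,\ F_n/\langle x_1b_{n,1},\ldots,x_{n+u}b_{n,n+u}\rangle\bigr)
$$
converges weakly to $\mu_u\times\mu_u$.
\end{theorem}

Section \ref{Sec2} contains the whole proof of Theorems \ref{thmA} and \ref{thmC}. Sections \ref{Sec3} and \ref{Sec4} give the applications. Beyond textbook facts, the only result we use without proof is the theorem of Liu and Wood, which defines $\mu_u$.

\section{From mixed moments to the joint distribution}\label{Sec2}

Throughout, ``converges'' means ``has a finite limit as $n\to\infty$''; finitely many terms may be infinite. The following lemma is a form of the Bonferroni inequalities. For nodes in arithmetic or shifted geometric progression it is essentially \cite[Lemmas 2.6 and 2.7]{Saw20}, which build on \cite{HB94}. Allowing arbitrary nodes will spare us from computing them in the non-abelian case.

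\begin{lemma}\label{lemN}
Let $0=a_0<a_1<a_2<\cdots$ be real numbers, let $P_k(x)=\prod_{i=0}^{k-1}(x-a_i)$, and let $\nu_n$ be measures on $\{a_0,a_1,\ldots\}$. Suppose that $\int P_k\,d\nu_n$ converges for each $k\ge0$, and that the limits satisfy $\ell_k=o(a_1\cdots a_k)$ as $k\to\infty$. Then $\nu_n(\{0\})$ converges.
\end{lemma}

\begin{proof}
For $k\ge1$ put $Q_k(x)=\prod_{i=1}^{k-1}(1-x/a_i)$. On $\{a_0,a_1,\ldots\}$ we have
$$
|Q_k(x)-\one_{x=0}|\le\frac{P_k(x)}{a_1\cdots a_k}.
$$
Indeed, both sides vanish at $a_0,\ldots,a_{k-1}$, and for $x\ge a_k$ the right side is $x/a_k$ times the left. Since $Q_k$ is a linear combination of $P_0,\ldots,P_{k-1}$, the sequence $\int Q_k\,d\nu_n$ converges. So the upper and lower limits of $\nu_n(\{0\})$ are finite and differ by at most $2\ell_k/(a_1\cdots a_k)$. Let $k\to\infty$.
\end{proof}

\subsection{Tuples of finite abelian groups}

Let $\calA_a$ be the set of isomorphism classes of finite abelian groups killed by an integer $a\ge1$.

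\begin{theorem}\label{thmAb}
Let $X_n$ be random elements of $\calA_a^r$. Suppose that $\EE(\#\Sur(X_n,G))$ converges to $M(G)$ for each $G\in\calA_a^r$, and that $M(G)=o(m(G)|G|^{1/2})$ as $|G|\to\infty$. Then $\PP(X_n\cong H)$ converges for each $H\in\calA_a^r$, and the limit depends only on $M$ and $H$.
\end{theorem}

\begin{proof}
It suffices to prove convergence, because two sequences with the same $M$ can be interleaved. List the functions $X\mapsto r_p(X_s)$, for primes $p\mid a$ and $1\le s\le r$, as $\rho_1,\ldots,\rho_J$. Put
$$
\calB_j=\{X\in\calA_a^r\mid\rho_i(X)=\rho_i(H)\text{ for }i\le j\},\qquad
M_{n,j}(G)=\EE\bigl(\#\Sur(X_n,G)\one_{X_n\in\calB_j}\bigr).
$$
We show by induction on $j$ that $M_{n,j}(G)$ converges for all $G\in\calB_j$. For $j=0$ this is the hypothesis.

Let $j\ge1$ and $G\in\calB_j$. Say $\rho_j(X)=r_p(X_s)$, and put $d=\rho_j(G)$. Let $G^{(k)}\in\calB_{j-1}$ be obtained by replacing $G_s$ with $G_s\oplus(\Z/p\Z)^k$. Given a surjection $\phi:X_s\to K$, a map $(\phi,\chi):X_s\to K\oplus\Z/p\Z$ is onto exactly when $\chi$ does not factor through $\phi$. This leaves $p^{r_p(X_s)}-p^{r_p(K)}$ choices of $\chi$, so
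\begin{equation}\label{eqSplit}
\#\Sur(X,G^{(k)})=\#\Sur(X,G)\prod_{i=0}^{k-1}\bigl(p^{\rho_j(X)}-p^{d+i}\bigr).
\end{equation}
Set $a_i=p^{d+i}-p^d$, and let $\nu_n(\{a_i\})$ be the contribution of the event $\rho_j(X_n)=d+i$ to $M_{n,j-1}(G)$. The event $\rho_j(X_n)<d$ contributes nothing. By \eqref{eqSplit} we have $\int P_k\,d\nu_n=M_{n,j-1}(G^{(k)})$, which converges to some $\ell_k\le M(G^{(k)})$. Since $m(G^{(k)})=m(G)p^{dk+k^2/2}$, we get
$$
\ell_k=o\bigl(p^{dk+k(k+1)/2}\bigr),\qquad\text{while}\qquad a_1\cdots a_k\ge c_\infty(p)\,p^{dk+k(k+1)/2}.
$$
By Lemma \ref{lemN}, $\nu_n(\{0\})=M_{n,j}(G)$ converges. This completes the induction.

The set $\calB_J$ is finite and contains $H$, and
$$
M_{n,J}(G)=\sum_{K\in\calB_J}\PP(X_n\cong K)\,\#\Sur(K,G)\qquad(G\in\calB_J).
$$
When $\calB_J$ is ordered by size, the matrix $(\#\Sur(K,G))$ is triangular with nonzero diagonal. Inverting it shows that $\PP(X_n\cong H)$ converges.
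\end{proof}

Theorem \ref{thmA} is the case $Y_n=Y$ of the following corollary.

\begin{corollary}\label{corAb}
Let $X_n$ and $Y_n$ be random $r$-tuples of finitely generated modules over $\prod_{p\in P}\Z_p$. Suppose that their mixed moments at each $G\in\calA^r$ have a common limit $M(G)=O(m(G))$. Then $\PP(X_n\cong H)$ and $\PP(Y_n\cong H)$ have a common limit for each $H\in\calA^r$.
\end{corollary}

\begin{proof}
Take $a=|H|\prod_{p\in P}p$. The decomposition into cyclic modules shows that $X\cong H$ if and only if $X/aX\cong H$. Also $\Sur(X,G)=\Sur(X/aX,G)$ for $G\in\calA_a^r$. Apply Theorem \ref{thmAb}.
\end{proof}

\begin{remark}
The $o$ in Theorem \ref{thmAb} cannot be replaced by $O$. The even and odd Poonen--Rains distributions on $\F_p$-vector spaces both have moment $p^{k(k+1)/2}=m(G)|G|^{1/2}$ at $G=\F_p^k$; see \cite[Section 2.2]{Woo22}.
\end{remark}

\subsection{Tuples of $\Gamma$-groups}

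Fix $\CC$, and let $b$ bound the orders of its members. Every level-$\CC$ group has a series of $\Gamma$-stable normal subgroups with factors of order at most $b$, because this property passes to products, subgroups and quotients. Intersecting with such a series shows that a minimal nontrivial $\Gamma$-stable normal subgroup has order at most $b$.

Through the proof of Theorem \ref{thmGa}, a \emph{group} is an $r$-tuple of level-$\CC$ groups, maps are equivariant, and subgroups are tuples of $\Gamma$-stable subgroups. Fix a group $H$. An \emph{extension} is a group together with a surjection onto $H$. For extensions $X$ and $G$, let $[X,G]$ be the number of surjections $X\to G$ that commute with the maps to $H$. The fiber product of two extensions over $H$ is again an extension.

Call an extension \emph{minimal} if its kernel is a minimal nontrivial normal subgroup. Minimal extensions have order at most $b|H|$, so up to isomorphism there are finitely many, say $E_1,\ldots,E_J$. If $X\to H$ has a nontrivial kernel, choose $N$ maximal among the normal subgroups of $X$ properly contained in it. Then $X/N$ is a minimal extension. Therefore
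\begin{equation}\label{eqIso}
X\to H\text{ is an isomorphism}\iff[X,E_1]=\cdots=[X,E_J]=0.
\end{equation}

The analogue of \eqref{eqSplit} is the following counting form of Goursat's lemma.

\begin{lemma}\label{lemG}
If $X$, $G$ and $E$ are extensions and $E$ is minimal, then
$$
[X,G\times_HE]=[X,G]\,\bigl([X,E]-[G,E]\bigr).
$$
\end{lemma}

\begin{proof}
Let $V$ be the kernel of $E\to H$. The components of a surjection $X\to G\times_HE$ over $H$ are surjections $\phi:X\to G$ and $\psi:X\to E$ over $H$. For any such pair, $\psi(\ker\phi)$ is normal in $E$ and lies in $V$, so it is $1$ or $V$. The image of $(\phi,\psi)$ has order $|G||\psi(\ker\phi)|$, and $|G\times_HE|=|G||V|$. So $(\phi,\psi)$ fails to be onto exactly when $\psi$ factors through $\phi$. For each $\phi$, this excludes $[G,E]$ choices of $\psi$.
\end{proof}

\begin{theorem}\label{thmGa}
Let $X_n$ be random $r$-tuples of level-$\CC$ groups. Suppose that $\EE(\#\Sur_\Gamma(X_n,G))$ converges to $M(G)=O(|G|^{O(1)})$ for each such tuple $G$. Then $\PP(X_n\cong H)$ converges for each $H$, and the limit depends only on $M$ and $H$.
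\end{theorem}

\begin{proof}
By interleaving, it again suffices to prove convergence. Regard each $\pi\in\Sur_\Gamma(X_n,H)$ as an extension. For an extension $G$, put
$$
M_{n,j}(G)=\EE\sum_{\pi\in\Sur_\Gamma(X_n,H)}[\pi,G]\,\one_{[\pi,E_1]=\cdots=[\pi,E_j]=0}.
$$
Then $M_{n,0}(G)=\EE(\#\Sur_\Gamma(X_n,G))$, and $M_{n,J}(H)=|\Aut_\Gamma(H)|\,\PP(X_n\cong H)$ by \eqref{eqIso}. So it is enough to show, by induction on $j$, that $M_{n,j}(G)$ converges for every extension $G$.

Let $j\ge1$ and $E=E_j$. Define
$$
G^{(0)}=G,\qquad G^{(k+1)}=G^{(k)}\times_HE,\qquad a_k=[G^{(k)},E].
$$
Lemma \ref{lemG} gives $[X,G^{(k+1)}]=[X,G^{(k)}]([X,E]-a_k)$. The left side is positive for $X=G^{(k+1)}$, so the integers $a_k$ increase strictly, and $a_k\ge k$. Iterating,
\begin{equation}\label{eqFiber}
[X,G^{(k)}]=[X,G]\prod_{i=0}^{k-1}\bigl([X,E]-a_i\bigr).
\end{equation}
The left side vanishes once $|G^{(k)}|>|X|$. Hence $[X,E]$ is one of the $a_i$ whenever $[X,G]>0$.

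If $a_0>0$, it follows that $M_{n,j}(G)=0$ for all $n$. If $a_0=0$, let $\nu_n(\{a_i\})$ be the contribution of the $\pi$ with $[\pi,E]=a_i$ to $M_{n,j-1}(G)$. By \eqref{eqFiber} we have $\int P_k\,d\nu_n=M_{n,j-1}(G^{(k)})$, which converges to some $\ell_k\le M(G^{(k)})$. Since $|G^{(k)}|\le|G|b^k$, the numbers $\ell_k$ grow at most exponentially, while $a_1\cdots a_k\ge k!$. By Lemma \ref{lemN}, $\nu_n(\{0\})=M_{n,j}(G)$ converges.
\end{proof}

To pass to profinite groups we need two known facts about the space $\GG_\Gamma$ (see \cite[Lemma 8.8]{SW22a} and \cite[proof of Theorem 1.1]{LW20}). We recall why they hold.

\begin{lemma}\label{lemT}
\begin{enumerate}
\item If $X\in\GG_\Gamma$, then $X^\CC$ is finite, and hence of level $\CC$.
\item Random elements $X_n$ of $\GG_\Gamma^r$ converge weakly to $Y$ if and only if $\PP(X_n^\CC\cong H)\to\PP(Y^\CC\cong H)$ for all the basic open sets $\{X\mid X^\CC\cong H\}$.
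\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finite group $T$, let $T/D(T)$ be its largest quotient that is a direct product of simple groups. A surjection $T\to T'$ maps $D(T)$ onto $D(T')$, so the condition $D^b(T)=1$ passes to quotients and subdirect products. It holds for subgroups of members of $\CC$, and thus for all $T$ of level $\CC$.

Put $U_0=X$, and let $U_{i+1}$ be the intersection of the open subgroups of index at most $b$ in $U_i$. Each $U_i$ is open, since $X$ has finitely many open subgroups of each index. The composition factors of a level-$\CC$ group $T$ have order at most $b$. By induction, every map $X\to T$ sends $U_i$ into $D^i(T)$, and so kills $U_b$.

(2) Let $\CC_\ell$ consist of the $\Gamma$-groups whose order is at most $\ell$ and prime to $|\Gamma|$. For each $\ell$, the cells $\{X\mid X^{\CC_\ell}\cong H\}$ form a countable partition. Each partition refines the previous one, and the cells together form a basis. So every open set $U$ is a countable disjoint union of cells, and Fatou's lemma gives $\liminf\PP(X_n\in U)\ge\PP(Y\in U)$. This is weak convergence. The converse holds because the basic open sets are also closed.
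\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $G$ of level $\CC$ we have $\Sur_\Gamma(X,G)=\Sur_\Gamma(X^\CC,G)$. Apply Theorem \ref{thmGa} to $X_n^\CC$ and to the constant sequence $Y^\CC$, and use Lemma \ref{lemT}.
\end{proof}

\section{Application to cokernels of random $p$-adic matrices}\label{Sec3}

Let $A_n$ be as in Theorem \ref{thmB}, put $N=n+u$, and let $e_1,\ldots,e_n$ be the standard basis of $\Z_p^n$. The next estimate follows the Fourier method of \cite{Woo19,NW22}. The subgroup $K_F$ in its proof does the work of the codes and depths used there.

\begin{lemma}\label{lemF}
For every finite abelian $p$-group $G$,
$$
\sum_{F\in\Sur(\Z_p^n,G)}\ \max_{U\in G^N}\left|\PP(FA_n=U)-|G|^{-N}\right|\to0.
$$
\end{lemma}

\begin{proof}
We may assume $q=|G|>1$. Put $\beta=\alpha_n\sin^2(\pi/q)$. Let $y$ be an entry of $A_n$ and $y'$ an independent copy. Then $y-y'$ is a unit with probability at least $\alpha_n$. So for a $q$th root of unity $\zeta\ne1$,
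$$
|\EE\zeta^y|^2=\EE\operatorname{Re}\zeta^{y-y'}\le1-\alpha_n(1-\cos(2\pi/q))\le e^{-2\beta}.
$$
For a character $\chi$ of $G$ let $w_F(\chi)=\#\{i\mid\chi(Fe_i)\ne1\}$, and put $W_F=\sum_\chi e^{-\beta w_F(\chi)}$. Each column $v$ of $A_n$ satisfies $|\EE\chi(Fv)|\le e^{-\beta w_F(\chi)}$. By Fourier inversion on $G^N$, the sum in the lemma is at most
\begin{equation}\label{eqW}
q^{-n}\sum_{F\in\Sur(\Z_p^n,G)}(W_F^N-1).
\end{equation}

Put $\tau=2\beta^{-1}\log n=o(n)$, and let $K_F$ be the group generated by the characters with $w_F(\chi)\le\tau$. The characters outside $K_F$ add at most $qn^{-2}$ to $W_F$. So the $F$ with $K_F=1$ contribute at most $(1+qn^{-2})^N-1=o(1)$ to \eqref{eqW}.

Now fix one of the finitely many groups of characters $K\ne1$. For $F$ with $K_F=K$, let $s$ be the number of $i$ such that some $\chi\in K$ has $\chi(Fe_i)\ne1$. Then $s\ge1$ because $F$ is onto, and $s\le q\tau$ because each such $i$ is detected by a generator of $K_F$. The number of $F$ with a given $s$ is at most
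$$
\binom ns q^s(q/|K|)^{n-s}\le\binom ns q^s(q/|K|)^n.
$$
Some $\chi\in K$ has $w_F(\chi)\ge s/q$. Using $1-e^{-x}\ge\frac12\min(1,x)$ and putting $c=1/(2q^2)$, we get
$$
W_F\le|K|-1+e^{-\beta s/q}+qn^{-2}\le|K|\exp\bigl(-c\min(1,\beta s)+qn^{-2}\bigr).
$$
So the contribution of $K$ to \eqref{eqW} is at most a constant times
$$
\sum_{1\le s\le q\tau}\binom ns q^s\bigl(e^{-c\beta ns}+e^{-cn}\bigr)
\le\bigl((1+qe^{-c\beta n})^n-1\bigr)+e^{-cn+o(n)},
$$
where the last term uses $q\tau=o(n)$. This tends to $0$, since $\beta n/\log n\to\infty$.
\end{proof}

As in \cite{Lee22}, we sort tuples of surjections by their joint image. Let $\LL$ be the set of subgroups of $H_1\times\cdots\times H_r$ that project onto every factor.

\begin{proposition}\label{propM}
Let $B_{n,1},\ldots,B_{n,r}\in\Mat_{n\times N}(\Z_p)$ be given. For $G\in\LL$, let $\theta_n(G)$ be the proportion of $F=(F_1,\ldots,F_r)\in\Hom(\Z_p^n,G)$ for which $(F_1B_{n,1},\ldots,F_rB_{n,r})$ takes values in $G$. Then
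$$
\EE\prod_{j=1}^r\#\Sur(\cok(A_n+B_{n,j}),H_j)=\sum_{G\in\LL}|G|^{-u}\theta_n(G)+o(1).
$$
\end{proposition}

\begin{proof}
The left side is $\sum_{G\in\LL}\sum_{F\in\Sur(\Z_p^n,G)}\PP\bigl(FA_n=-(F_jB_{n,j})_j\bigr)$. A term vanishes unless $(F_jB_{n,j})_j$ takes values in $G$. By Lemma \ref{lemF}, the other terms may be replaced by $|G|^{-N}$ with total error $o(1)$. Finally, only $o(|G|^n)$ maps $\Z_p^n\to G$ fail to be onto.
\end{proof}

We identify the limits by comparison with uniform matrices, using the count of \cite{FW89}. Let $C\in\Mat_{n\times N}(\Z_p)$ be uniform and let $K$ be a finite abelian $p$-group. There are $\#\Sur(\Z_p^n,K)/|\Aut(K)|$ lattices in $\Z_p^n$ with quotient $K$. The columns of $C$ lie in a given one with probability $|K|^{-N}$, and then span it with probability $c_N(p)/c_u(p)$. Thus
\begin{equation}\label{eqHaar}
\EE(\#\Sur(\cok(C),K))\to|K|^{-u},\qquad
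\PP(\cok(C)\cong K)\to\frac{c_\infty(p)/c_u(p)}{|K|^u|\Aut(K)|}.
\end{equation}
For $u=0$, the same count over $\F_p$ shows that the reduction $\overline C$ satisfies
\begin{equation}\label{eqRank}
\PP(\overline C\text{ has corank }d)\to\frac{c_\infty(p)/c_d(p)}{|\GL_d(\F_p)|}=\frac{c_\infty(p)}{p^{d^2}c_d(p)^2}.
\end{equation}

\subsection{Asymptotically independent cokernels}

\begin{proof}[Proof of Theorem \ref{thmB}(1) and (2)]
Clearly $\theta_n(\prod_jH_j)=1$. It suffices to show that $\theta_n(G)\to0$ for every other $G\in\LL$. The limiting mixed moments are then those of the cokernels of independent uniform matrices, so Corollary \ref{corAb} and \eqref{eqHaar} apply.

(1) Take $B_{n,j}=t_jI_n$, and let $t$ act on $\prod_jH_j$ by $t_j$ on the $j$th factor. For arbitrary integers $t_j$,
\begin{equation}\label{eqTheta}
\theta_n(G)=\left(\frac{\#\{g\in G\mid tg\in G\}}{|G|}\right)^n\to\one_{tG\subset G}.
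\end{equation}
If the $t_j$ are distinct modulo $p$, the projection onto the $j$th factor is $\prod_{i\ne j}(t-t_i)/(t_j-t_i)$. So the only $t$-stable member of $\LL$ is $\prod_jH_j$.

(2) Take $(B_{n,1},B_{n,2})=(0,B_n)$, and let $\delta_n$ be the rank of $B_n$ modulo $p$. If $G\ne H_1\times H_2$, then $G'=\{h\mid(0,h)\in G\}$ is a proper subgroup of $H_2$. Now $\theta_n(G)$ is the probability that a uniform $F_2\in\Hom(\Z_p^n,H_2)$ sends every column of $B_n$ into $G'$. Some $\delta_n$ of these columns belong to a basis of $\Z_p^n$, so $\theta_n(G)\le2^{-\delta_n}\to0$.
\end{proof}

\subsection{The pair $\cok(A)$, $\cok(A+pI_n)$}

We use Lee's comparison pair $(C,C+pD)$, with $C,D\in\Mat_n(\Z_p)$ independent and uniform. Lee makes the comparison by matrix reductions; here it follows from the moments.

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Apply Proposition \ref{propM} and \eqref{eqTheta} with $t=(0,p)$. The mixed moment at any pair $H=(H_1,H_2)$ tends to
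$$
M(H)=\#\{G\in\LL\mid0\times pH_2\subset G\}.
$$
Each such $G$ contains $pG+(0\times pH_2)=pH_1\times pH_2$. So $M(H)$ is at most the number of subspaces of $\F_p^e$, where $e=r_p(H_1)+r_p(H_2)$. Hence
$$
M(H)\le c_\infty(p)^{-1}\sum_{k=0}^ep^{k(e-k)}=O(p^{e^2/4})=O(m(H)).
$$

Put $C'=C+pD$. If $F=(F_1,F_2)$ has image $G$, then the columns of $(F_1C,F_2C')=FC+(0,pF_2D)$ are independent and uniform in $G+(0\times pH_2)$. The mixed moment of $(\cok(C),\cok(C'))$ is therefore
$$
\sum_{G\in\LL}\frac{\#\Sur(\Z_p^n,G)}{|G+(0\times pH_2)|^n}\to M(H).
$$
By Corollary \ref{corAb}, we may compute the limit with $(C,C')$.

Matrices that agree modulo $p$ have cokernels of equal $p$-rank, so assume $r_p(H_1)=r_p(H_2)=d$. Given $\overline C$, the matrices $C$ and $C'$ are independent uniform lifts of it. By invariance under $\GL_n(\Z_p)\times\GL_n(\Z_p)$, the law of the cokernel of such a lift depends only on the corank of $\overline C$. Thus, for $n\ge d$,
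$$
\PP(\cok(C)\cong H_1,\ \cok(C')\cong H_2)=\frac{\PP(\cok(C)\cong H_1)\,\PP(\cok(C)\cong H_2)}{\PP(\overline C\text{ has corank }d)}.
$$
The result follows from \eqref{eqHaar} and \eqref{eqRank}.
\end{proof}

\section{Application to random profinite groups}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $H_1$ and $H_2$ be finite groups, and define $\LL$ as before. For $G\in\LL$, the subgroup $G'=\{h\mid(1,h)\in G\}$ is normal in $H_2$, and it is proper unless $G=H_1\times H_2$.

Let $\phi=(\phi_1,\phi_2)\in\Sur(F_n,G)$. The maps $\phi_1$ and $\phi_2$ descend to the two random quotients exactly when $\phi(x_i)=(1,\phi_2(b_{n,i})^{-1})$ for all $i$. This has probability $|G|^{-n-u}$ if every $\phi_2(b_{n,i})$ lies in $G'$, and probability $0$ otherwise. In the first case $\phi_2$ sends $d_n$ fixed members of a basis into $G'$, by normality. If $G'\ne H_2$, this allows at most $2^{-d_n}|G|^n$ maps $\phi$. So only $G=H_1\times H_2$ contributes in the limit, and the mixed moment tends to $|H_1|^{-u}|H_2|^{-u}$.

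Two independent copies of $F_n/\langle x_1,\ldots,x_{n+u}\rangle$ have mixed moment $\prod_j\#\Sur(F_n,H_j)|H_j|^{-n-u}$, which has the same limit. By Theorem \ref{thmGa}, the two pairs have the same limiting probabilities at each level $\CC$. For the independent pair these are given by $\mu_u\times\mu_u$, by the theorem of Liu and Wood. Lemma \ref{lemT} completes the proof.
\end{proof}

\end{document}
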